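\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ee}{\bm{e}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\leb}{\bm{L}}
\newcommand{\unc}{\bm{k}}
\newcommand{\sq}{\bm{\lambda}}
\newcommand{\sep}{\bm{s}}
\newcommand{\qg}{\bm{\gamma}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[Sharp Lebesgue-type estimates]{Sharp Lebesgue-type estimates for the greedy algorithm with any number of steps}
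\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albiac, Ansorena and Bern\'a proved that the Lebesgue constant $\leb_m$ of the thresholding greedy algorithm has the order of $\max\{\unc_m,\sq_m\}$, where $\unc_m$ and $\sq_m$ are the unconditionality and squeeze symmetry parameters of the basis. We show that in Banach spaces $\leb_m$ differs from this maximum by at most $3\min\{\unc_m,\sq_m\}$, and we find the best constants in their theorem. More generally, for every basis of a $p$-Banach space we obtain two-sided estimates for the Lebesgue constant that compares $m+r$ steps of the weak greedy algorithm with the best $m$-term approximation. They are uniform in $m$, $r$ and the weakness parameter, and in Banach spaces the whole region that they allow is filled by examples. We also classify the ways in which the Lebesgue constants of an almost greedy basis can depend on $r$.
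\end{abstract}

\maketitle

\section{Introduction and background}\noindent
Throughout, $\XX$ is an infinite-dimensional $p$-Banach space, $0<p\le1$, over $\FF=\RR$ or $\CC$. Up to renorming, this covers all infinite-dimensional quasi-Banach spaces. By a \emph{basis} we mean a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span that has a bounded sequence $(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. The coefficients $f_n:=\xx_n^*(f)$ of any $f\in\XX$ tend to zero. For finite $A\subseteq\NN$ put $S_Af=\sum_{n\in A}f_n\xx_n$, and let $\sigma_m(f)$ be the distance from $f$ to the set of linear combinations of $m$ basis vectors.

Given $0<\tau\le1$, a finite set $G$ is \emph{$\tau$-greedy} for $f$ if $|f_n|\ge\tau|f_j|$ for all $n\in G$ and $j\notin G$. When $\tau=1$ we call it \emph{greedy}. The thresholding greedy algorithm of Konyagin and Temlyakov \cite{KT}, and its weak version, approximate $f$ by $S_Gf$. For $m\ge1$ and $r\ge0$, the \emph{Lebesgue constant} $\leb_{m,r,\tau}$ is the least $C$ such that
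\[
\norm{f-S_Gf}\le C\sigma_m(f),\qquad f\in\XX,\quad G \text{ $\tau$-greedy for } f,\quad |G|=m+r.
\]
No such inequality holds with fewer than $m$ steps. The classical Lebesgue constant is $\leb_m=\leb_{m,0,1}$.

\subsection{Earlier estimates}
The \emph{unconditionality parameter} of the basis is $\unc_m=\sup_{|A|\le m}\norm{S_A}$. The \emph{squeeze symmetry parameter} $\sq_m$ is the least $C$ such that
\begin{equation}\label{eq:lambda}
\min_{n\in B}|f_n|\,\Big\Vert\sum_{n\in A}\varepsilon_n\xx_n\Big\Vert\le C\norm f
\end{equation}
whenever $B$ is greedy for $f$, $|A|=|B|\le m$ and $|\varepsilon_n|=1$. Albiac, Ansorena and Bern\'a introduced it to answer a question of Temlyakov.

\begin{theorem}[{\cite[Theorem 3.5]{AAB}}]\label{thm:AAB}
There are $C_1$ and $C_2$, depending only on $p$, such that $C_1^{-1}\leb_m\le\max\{\unc_m,\sq_m\}\le C_2\leb_m$ for all $m\in\NN$.
\end{theorem}

The order of $\leb_m$ had been expressed earlier through more implicit parameters by Oswald \cite[Theorem 1]{Osw}, and through the democracy parameters, for quasi-greedy bases, in \cite{GHO}. Explicit bounds for general bases are given in \cite{BBG}. The recent paper \cite{BBCG} proves an analogue of Theorem~\ref{thm:AAB} for the strong partially greedy parameters and answers questions raised in \cite{AAB}.

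Theorem~\ref{thm:AAB} leaves two matters open. First, it gives only an order of magnitude. In Banach spaces, the proof in the first arXiv version of \cite{AAB} yields
\[
\leb_m\le1+2\unc_m+\sq_m,\qquad \sq_m\le\Upsilon(1+\unc_m+\leb_m),
\]
and $C_2=2\Upsilon$, where $\Upsilon=2$ for real scalars and $\Upsilon=4$ for complex scalars. These bounds lose a factor of at least $2$ even if one parameter is negligible compared with the other.

Second, it concerns only $r=0$ and $\tau=1$. For $\tau<1$ there are estimates for quasi-greedy bases \cite{DKO}, and for general bases Chu \cite{Chu1} places $\leb_{m,0,\tau}$ between a maximum and a product of parameters. For $r>0$, Dilworth, Kalton, Kutzarova and Temlyakov \cite[Theorem 3.3]{DKKT} showed that, with $r$ a fixed proportion of $m$, boundedness of $\leb_{m,r,1}$ characterizes almost greedy bases; see also \cite{AABW,Chu2}. We know of no earlier result giving the order of $\leb_{m,r,\tau}$ in general.

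\subsection{Parameters adapted to additional steps}
Write $\norm f_\infty=\sup_n|f_n|$ and $\min_B|f|=\min_{n\in B}|f_n|$, with $\min_\emptyset|f|=\infty$.

\begin{definition}\label{def:par}
Let $m\ge1$, $r\ge0$ and $0<\tau\le1$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\qg_{r,\tau}$ is the least $C$ such that $\norm{f-S_Gf}\le C\norm f$ whenever $G$ is $\tau$-greedy for $f$ and $|G|=r$.
\item $\unc_{m,r}$ is the least $C$ such that $\norm{S_Af}\le C\norm f$ whenever $|A|\le m$ and $\norm{S_Af}_\infty\le\min_B|f|$ for some finite $B$ disjoint from $A$ with $|B|\ge r$.
\item $\sep_{m,r}$ is the least $C$ such that $\norm y\le C\norm f$ whenever $y$ is in the span of $(\xx_n)_{n\in A}$, $|A|\le m$, and $\norm y_\infty\le\min_B|f|$ for some finite $B$ disjoint from $A$ with $|B|\ge|A|+r$.
\end{enumerate}
\end{definition}

Thus $\qg_{r,\tau}$ is a quasi-greedy parameter, while the other two measure unconditionality and squeeze symmetry once $r$ large coefficients have been set aside. We have $\qg_{0,\tau}=1$ and $\unc_{m,0}=\unc_m$. Comparing coefficients on disjoint sets is in the spirit of \cite{Osw,BBG}, and for $r=0$ we claim no novelty for (c). Unlike in the disjoint squeeze symmetry parameter of \cite{AAB}, the set $A$ may meet the support of $f$.

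\subsection{Main results and organization of the article}
After fixing notation in Section~\ref{sect:term}, we prove the following in Section~\ref{sect:main}.

\begin{theorem}\label{thm:main}
Let $\XB$ be a basis of a $p$-Banach space, $m\ge1$, $r\ge0$ and $0<\tau\le1$. Put $L=\leb_{m,r,\tau}$, $\gamma=\qg_{r,\tau}$, $k=\unc_{m,r}$ and $s=\sep_{m,r}$. Then
\begin{align}
L^p&\le\gamma^p+k^p+(s/\tau)^p+\min\{k,s\}^p,\label{eq:upper}\\
L^p&\ge\max\big\{\gamma^p,\ k^p-\gamma^p,\ 2^{p-1}(s/\tau)^p,\ (s/\tau)^p-\gamma^p-2k^p\big\}.\label{eq:lower}
\end{align}
Consequently, if $a\ge b$ are the two largest of $\gamma$, $k$ and $s/\tau$,
\begin{equation}\label{eq:ab}
\tfrac12a^p\le L^p\le4a^p\qquad\text{and}\qquad|L^p-a^p|\le3b^p.
\end{equation}
\end{theorem}

This gives the order of $L$ in all cases, and its leading term whenever one parameter dominates. In Section~\ref{sect:AAB} we return to the parameters of Theorem~\ref{thm:AAB}.

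\begin{theorem}\label{thm:sharp}
Let $\XB$ be a basis of a $p$-Banach space and $m\in\NN$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\max\{\unc_m,\sq_m\}\le2^{1/p}\leb_m$.
\item Let $p=1$. With $\omega=1$ if $\FF=\RR$ and $\omega=2\pi/3$ if $\FF=\CC$,
\begin{equation}\label{eq:sharp}
\max\{\unc_m-1,\sq_m-\omega\unc_m\}\le\leb_m\le1+\unc_m+\sq_m+\min\{\unc_m,\sq_m\}.
\end{equation}
In particular,
\begin{equation}\label{eq:maxmin}
\big|\leb_m-\max\{\unc_m,\sq_m\}\big|\le3\min\{\unc_m,\sq_m\}.
\end{equation}
\end{enumerate}
\end{theorem}

For example, $\leb_m=\unc_m+O(1)$ for every almost greedy basis of a Banach space. For $p=1$, Theorem~\ref{thm:main} reads
\begin{equation}\label{eq:region}
\max\{\gamma,\ k-\gamma,\ s/\tau\}\le L\le\gamma+k+s/\tau+\min\{k,s\}.
\end{equation}
In Section~\ref{sect:opt} we show that nothing can be added to this.

\begin{theorem}\label{thm:region}
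Let $0<\tau\le1$, let $\gamma,k,s,L\ge1$ satisfy \eqref{eq:region}, and let $\epsilon>0$. There are $m$, $r$ and an equivalent norm on $c_0$ for which the parameters $\qg_{r,\tau}$, $\unc_{m,r}$, $\sep_{m,r}$, $\leb_{m,r,\tau}$ of the unit vector system are within $\epsilon$ of $\gamma$, $k$, $s$, $L$, respectively. If $\gamma=1$ we can take $r=0$ and also have $|\sq_m-s|<\epsilon$.
\end{theorem}

When $r=0$ all four parameters are automatically at least $1$. Hence \eqref{eq:region}, with $\gamma=1$ and $k,s\ge1$, describes exactly the closure of the set of all triples $(\unc_m,\sep_{m,0},\leb_{m,0,\tau})$ that occur in Banach spaces. It also follows that the upper bound in \eqref{eq:sharp} is optimal for every pair of values of $\unc_m$ and $\sq_m$. The triples $(1,1,4)$ and $(2,1,1)$ show that the best constants in Theorem~\ref{thm:AAB} for Banach spaces are
\[
C_1=4\qquad\text{and}\qquad C_2=2,
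\]
and that the constant $3$ in \eqref{eq:maxmin} is optimal.

In the same section we show that $2^{1/p}$ is optimal for every $p$, and that over $\RR$ the lower bound in \eqref{eq:sharp} is asymptotically attained for every ratio $\sq_m/\unc_m$. We do not determine the best $C_1$ for $p<1$, nor the best $\omega$ for complex scalars.

Section~\ref{sect:steps} describes the effect of the additional steps, with a complete classification for almost greedy bases. Section~\ref{sect:ex} contains examples.

\section{Terminology and notation}\label{sect:term}\noindent
The quasi-norm of a $p$-Banach space satisfies $\norm{f+g}^p\le\norm f^p+\norm g^p$, so it is continuous. Index sets are finite, and $\XX_A$ is the span of $(\xx_n)_{n\in A}$. For scalars $\varepsilon_n$ of modulus one we put $\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n$, and we write $\Ind_A$ if all of them equal $1$. The unit vectors of a sequence space are denoted by $\ee_n$. The symbol $\approx$ means equality up to multiplicative constants.

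All the parameters above are finite, since the basis and its biorthogonal functionals are bounded. Clearly $\unc_m,\sq_m,\sep_{m,0}\ge1$. Also $\qg_{r,\tau}\ge1$. Indeed, starting from $\Ind_A$ with $|A|=Nr+1$ and removing $r$ terms $N$ times, we get
\[
\inf_n\norm{\xx_n}\le\qg_{r,\tau}^N(Nr+1)^{1/p}\sup_n\norm{\xx_n},\qquad N\in\NN.
\]

Every scalar of modulus at most $1$ has the form $\sum_{i\ge1}2^{-i}\varepsilon_i$ with $|\varepsilon_i|=1$. As in \cite{AABW}, this gives
\begin{equation}\label{eq:cube}
\norm y\le A_p\norm y_\infty\sup_\varepsilon\norm{\Ind_{\varepsilon,A}},\qquad y\in\XX_A,
\end{equation}
where $A_p=(2^p-1)^{-1/p}$. Therefore
\begin{equation}\label{eq:slambda}
\sep_{m,r}\le\sep_{m,0}\le A_p\sq_m.
\end{equation}

A basis is \emph{quasi-greedy} if $\bm g^c_m:=\max_{j\le m}\qg_{j,1}$ is bounded, and \emph{democratic} if $\norm{\Ind_A}\approx\norm{\Ind_B}$ for $|A|=|B|$. The \emph{almost greedy} bases are those with both properties \cite{DKKT,AABW}. They satisfy $\sup_m\sq_m<\infty$; see \cite{AABW,AAB}.

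\section{Two-sided bounds for the Lebesgue constants}\label{sect:main}\noindent
Fix $m$, $r$ and $\tau$. We begin by observing that the decomposition of the greedy error used since \cite{KT} can be reversed without loss.

We say that $h$ is a \emph{residual} of $g\in\XX$ if
\[
h=g-S_Dg+y
\]
and there are disjoint sets $E,F\subseteq D$ such that
\[
y\in\XX_E,\qquad|F|=|E|+r,\qquad|D\setminus F|\le m,\qquad\tau\norm h_\infty\le\min\nolimits_F|g|.
\]
Note that $|E|\le m$ and $|D|\le m+r+|E|$.

\begin{lemma}\label{lem:res}
$\leb_{m,r,\tau}$ is the least $C$ such that $\norm h\le C\norm g$ for every $g\in\XX$ and every residual $h$ of $g$.
\end{lemma}

\begin{proof}
Let $G$ be $\tau$-greedy for $f$ with $|G|=m+r$, and let $z\in\XX_M$ with $|M|=m$. Then $f-S_Gf$ is a residual of $f-z$, with $D=M\cup G$, $E=M\setminus G$, $F=G\setminus M$ and $y=S_Ef$. Hence $\leb_{m,r,\tau}\le C$.

Conversely, let $h$ be a residual of $g$. Suppose first that $M:=D\setminus F$ has exactly $m$ elements, and put
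\[
f=g-S_Mg+y+\norm h_\infty\Ind_{M\setminus E},\qquad G=D\setminus E.
\]
Then $|G|=m+r$, $G$ is $\tau$-greedy for $f$, $f-S_Gf=h$, and $f-g\in\XX_M$. Thus $\norm h\le\leb_{m,r,\tau}\norm g$. If $|M|<m$, add to $D$ a set $P$ of $m-|M|$ new indices. The first case applies to the residual $h-S_Pg$, and $S_Pg\to0$ as $\min P\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\norm g\le1$ and let $h=g-S_Dg+y$ be a residual of $g$. List $D$ in non-increasing order of $|g_n|$. Let $D_1$ consist of the first $r$ indices, $D_2$ of the next $m$ (or all that remain), and $D_3$ of the rest. Then $|D_3|\le|E|\le m$.

Since $F\subseteq D$ and $|F|\ge r$, we have $\min_{D_1}|g|\ge\min_F|g|\ge\tau|g_n|$ for $n\notin D$. So $D_1$ is $\tau$-greedy for $g$, and $\norm{g-S_{D_1}g}\le\gamma$. Definition~\ref{def:par}(b) with $B=D_1$ gives $\norm{S_{D_2}g}\le k$ and $\norm{S_{D_3}g}\le k$. If $D_3\ne\emptyset$, then $|D_1\cup D_2|=m+r\ge|D_3|+r$, so Definition~\ref{def:par}(c) also gives $\norm{S_{D_3}g}\le s$. Therefore
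\begin{equation}\label{eq:back}
\norm{g-S_Dg}^p\le\gamma^p+k^p+\min\{k,s\}^p.
\end{equation}
Finally, Definition~\ref{def:par}(c) with $A=E$ and $B=F$ gives $\norm{\tau y}\le s$. By Lemma~\ref{lem:res}, \eqref{eq:upper} follows.

We turn to \eqref{eq:lower}, still with $\norm g\le1$. If $G$ is $\tau$-greedy for $g$ and $|G|=r$, then $g-S_Gg$ is a residual with $D=F=G$. Hence $\gamma\le L$.

Let $A$ be as in Definition~\ref{def:par}(b) for $g$. Let $G$ consist of $r$ indices outside $A$ with the largest values of $|g_n|$. Then $G$ is greedy for $g$, and $g-S_{A\cup G}g$ is a residual with $E=\emptyset$ and $F=G$. The identity
\[
S_Ag=(g-S_Gg)-(g-S_{A\cup G}g)
\]
gives $k^p\le\gamma^p+L^p$.

Let $A$ and $y$ be as in Definition~\ref{def:par}(c) for $g$. Let $F$ consist of $|A|+r$ indices outside $A$ with the largest values of $|g_n|$, and put $E=A$ and $D=A\cup F$. Both vectors $h_\pm=g-S_Dg\pm y/\tau$ are residuals of $g$. From $2y/\tau=h_+-h_-$ we obtain $(2s/\tau)^p\le2L^p$. From $y/\tau=h_+-(g-S_Dg)$ and \eqref{eq:back} we obtain $(s/\tau)^p\le L^p+\gamma^p+2k^p$. This proves \eqref{eq:lower}.

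Since $\min\{k,s\}\le b$ and $k^p\le\gamma^p+L^p\le2L^p$, these bounds imply \eqref{eq:ab}.
\end{proof}

\section{Estimates in terms of the squeeze symmetry parameters}\label{sect:AAB}\noindent
The sets $A$ and $B$ in \eqref{eq:lambda} may overlap. We handle their intersection by halving it.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $r=0$ and $\tau=1$. Theorem~\ref{thm:main} gives $\unc_m^p\le1+\leb_m^p\le2\leb_m^p$. Together with \eqref{eq:slambda} it also gives the upper bound in \eqref{eq:sharp}. It remains to estimate $\sq_m$. Let $\norm f\le1$, let $A$, $B$ and $\varepsilon$ be as in \eqref{eq:lambda}, and put
\[
t=\min\nolimits_B|f|,\qquad I=A\cap B,\qquad c=|I|,\qquad a=|A\setminus B|=|B\setminus A|.
\]

(i) Put $h=f-S_{A\cup B}f$. Call $E\subseteq A$ \emph{balanced} if $a\le|E|\le|B\setminus E|$. If $E$ is balanced, $y\in\XX_E$ and $\norm y_\infty\le t$, then $h+y$ is a residual of $f$. To see this, take $D=A\cup B$ and any $F\subseteq B\setminus E$ with $|F|=|E|$, and note that $|D\setminus F|=|B|+a-|E|\le m$.

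It suffices to find $J\subseteq I$ such that
\begin{equation}\label{eq:two}
h+t\Ind_{\varepsilon,A\setminus J}\qquad\text{and}\qquad h-t\Ind_{\varepsilon,J}
\end{equation}
are residuals of $f$, since their difference is $t\Ind_{\varepsilon,A}$.

Suppose that $c$ is even or $a\ge1$, and take any $J\subseteq I$ with $|J|=\lceil c/2\rceil$. Then $A\setminus J$ is balanced. Moreover, $J$ is contained in a balanced set. If $c$ is even, take $J\cup(A\setminus B)$. If $c$ is odd, remove one point of $A\setminus B$ from that set.

Suppose now that $A=B$ and $c$ is odd. Choose $n_0\in B$ with $|f_{n_0}|=t$. Multiplying $\varepsilon$ by a scalar of modulus one, we may assume $t\varepsilon_{n_0}=f_{n_0}$. Split $B\setminus\{n_0\}$ into sets $J$ and $J'$ of equal size. Then $J$ is balanced. The first vector in \eqref{eq:two} equals $f-S_{J\cup J'}f+t\Ind_{\varepsilon,J'}$, which is a residual with $E=J'$ and $F=J$.

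(ii) Since $\sep_{m,0}\le\leb_m$ by \eqref{eq:region}, it suffices to prove
\[
\sq_m\le\sep_{m,0}+\omega\unc_m.
\]
Let $\phi\in\XX^*$ have norm one, and put $\phi_n=\phi(\xx_n)$. Let $J$ consist of $\lceil c/2\rceil$ indices of $I$ with the smallest values of $|\phi_n|$. The set $E=A\setminus J$ satisfies $|E|\le|B\setminus E|$, so $t\norm{\Ind_{\varepsilon,E}}\le\sep_{m,0}$. We are left to show that $t\sum_{n\in J}|\phi_n|\le\omega\unc_m$.

If $\FF=\RR$, there is $I'\subseteq I$ with $|I'|=|J|$ on which the numbers $f_n\phi_n$ are all non-negative or all non-positive. Then
\[
t\sum_{n\in J}|\phi_n|\le t\sum_{n\in I'}|\phi_n|\le|\phi(S_{I'}f)|\le\unc_m.
\]
If $\FF=\CC$, the case $c\le1$ is immediate, and otherwise $|J|\le2c/3$. Every finite family $(\zeta_n)$ in $\CC$ has a subfamily whose sum has modulus at least $\pi^{-1}\sum|\zeta_n|$ \cite[Lemma 6.3]{Rudin}. Hence
\[
t\sum_{n\in J}|\phi_n|\le\frac23\sum_{n\in I}|f_n\phi_n|\le\frac{2\pi}3\unc_m.
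\]
This proves \eqref{eq:sharp}. As $\omega\le3$ and $\min\{\unc_m,\sq_m\}\ge1$, \eqref{eq:maxmin} follows.
\end{proof}

\section{Optimality of the estimates}\label{sect:opt}\noindent
Our examples perturb a symmetric norm by a functional spread over many scales, as in the conditional quasi-greedy basis of \cite{KT}.

For a nonempty set $A$ and a sequence $g$ put
\[
u_A=|A|^{-1/2}\Ind_A,\qquad w_A(g)=|A|^{-1/2}\sum_{n\in A}g_n.
\]
Then $w_A(u_B)\le\theta(|A|,|B|)$, where $\theta(i,j)=\min\{i/j,j/i\}^{1/2}$. For $q>1$ and $j\ge1$, summing two geometric series gives
\begin{equation}\label{eq:theta}
\sum_{i=0}^\infty\theta(j,q^{2i})\le\frac q{q-1}\max_{1\le x\le q}\Big(\frac1x+\frac xq\Big)=\frac{q+1}{q-1}.
\end{equation}

In this section $q\ge2$ is an integer and $m=q^{2q+4}$. The symbol $o(1)$ refers to $q\to\infty$ and is uniform in the vectors and sets involved. On $c_0$ consider the symmetric norm
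\[
\norm g_0=\sup_{1\le|A|\le m}w_A(|g|).
\]
Choose disjoint sets $V_1,\dots,V_q,Z_1,Z_2$ with $|V_i|=q^{2i+2}$ and $|Z_i|=m^3$. Put $V=\bigcup_iV_i$, so that $|V|\le2m/q^2$, and
\[
u=\sum_{i=1}^qu_{V_i},\quad w=\frac1q\sum_{i=1}^qw_{V_i},\quad v_i=\frac1m\Ind_{Z_i},\quad z_i(g)=\frac1{m^2}\sum_{n\in Z_i}g_n.
\]
Call $y$ \emph{flat} if $|y|\le u_A$ for some $A$ with $1\le|A|\le m$. We will use four facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item If $\norm g_0\le1$, $1\le j\le m$ and $|B|\ge j$, then $\min_B|g|\le j^{-1/2}$. Hence the vectors compared with $g$ in the definitions of $\sep_{m,r}$ and $\sq_m$ are flat. So is $\tau y$ for any residual $g-S_Dg+y$.
\item Every residual $h$ of $g$ satisfies $\norm h_0\le\norm g_0/\tau$. Indeed, exchanging $E$ with a subset of $F$ shows that $\tau|h|$ is dominated by a permutation of $|g|$.
\item We have $w(u)=1$ and $w(|g|)\le\norm g_0$. By \eqref{eq:theta}, $\norm u_0\le1+o(1)$, and every flat $y$ satisfies $\norm y_0\le1$ and $w(|y|)\le3/q$.
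\item We have $z_i(v_i)=1$ and $\norm{v_i}_0=m^{-1/2}$. If $g$ has at most $3m$ nonzero entries, then $|z_i(g)|\le3\norm g_\infty/m$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Put $\mu=\min\{k,s\}$. By \eqref{eq:region} there is $\rho\in[0,1]$ with
\begin{equation}\label{eq:rho}
L=1+\rho(\gamma-1+k+\mu+s/\tau).
\end{equation}
Let $r=q^2$ if $\gamma>1$, and $r=0$ if $\gamma=1$. Choose sets $T,P,Q,R$, disjoint from each other and from the previous ones, with $|T|=r$ and $|P|=|Q|=|R|=m$. If $r>0$, fix $n_0\in T$ and put
\[
e=\ee_{n_0}+q^{-1}\Ind_{T\setminus\{n_0\}},\qquad\eta(g)=(\gamma-1)g_{n_0}.
\]
If $r=0$, put $e=0$ and $\eta=0$. Define the functionals
\[
\alpha=kw-z_1,\qquad\beta=\eta+(k-\mu)w+\mu w_Q+sw_R.
\]
The coefficients of $\beta$ are non-negative. Equip $c_0$ with the equivalent norm $\norm\cdot=\max\{N_1,N_2,N_3\}$, where
\begin{align*}
N_1(g)&=\max\Big\{\norm g_0,\ s\,w_P(|g|),\ \max_{|A|\le m}\Big(w_Q+\frac s\mu w_R\Big)(|S_Ag|)\Big\},\\
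N_2(g)&=\max\Big\{|\alpha(g)-\eta(g)|,\ \frac1L\max_{W\subseteq V}|\alpha(g-S_Wg)|\Big\},\\
N_3(g)&=|\rho\beta(g)-z_2(g)|.
\end{align*}
Note that $N_1$ is a lattice norm and $N_1\le s\norm\cdot_0$.

\smallskip
\emph{Upper estimates.} Let $\norm g\le1$, and let $h$ be a vector compared with $g$ in Definition~\ref{def:par} or in Lemma~\ref{lem:res}. If $r>0$, then $\norm h_\infty\le1/(\tau q)$ by (P1). So $\eta(|h|)=o(1)$ in each of the following four cases.

(a) Let $h=g-S_Gg$, where $G$ is $\tau$-greedy and $|G|=r$. Then $N_1(h)\le1$. Since $\sum_{n\in G}|g_n|\le q$, each of $w,w_Q,w_R,z_1,z_2$ is at most $1/q$ on $|S_Gg|$. Moreover $\eta(|g|)\le\gamma-1$, whence $|\alpha(g)|\le\gamma$. It follows that $N_2(h)\le\gamma+o(1)$ and $N_3(h)\le N_3(g)+\eta(|g|)+o(1)\le\gamma+o(1)$.

(b) Let $h=S_Ag$ be as in Definition~\ref{def:par}(b). Then $N_1(h)\le1$, and $N_2(h)\le k+o(1)$ by (P3) and (P4). The last term of $N_1$ gives $\beta(|h|)\le(k-\mu)+\mu+o(1)$. Hence $N_3(h)\le k+o(1)$.

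(c) Let $h=y$ be as in Definition~\ref{def:par}(c). Then $h$ is flat, so $N_1(h)\le s$ and $N_2(h)=o(1)$. Also
\[
\beta(|h|)\le sm^{-1/2}\sum_n|h_n|+o(1)\le s+o(1),
\]
so $N_3(h)\le s+o(1)$. If $r=0$, the same argument gives $\sq_m\le s+o(1)$.

(d) Let $h=g-S_Dg+y$ be a residual. By (P2), $N_1(h)\le s/\tau\le L$. Since $|D|\le3m$ and $\tau y$ is flat, for every $W\subseteq V$ we have
\[
\alpha(h-S_Wh)=\alpha(g-S_{W\cup(D\cap V)}g)+o(1).
\]
This has modulus at most $L+o(1)$, so $N_2(h)\le L+o(1)$. Next, $N_1(g)\le1$ gives $\beta(|g|)\le\gamma-1+k+\mu$, and (c) gives $\beta(|y|)\le s/\tau+o(1)$. By \eqref{eq:rho},
\[
N_3(h)\le N_3(g)+\rho\beta(|g|)+\rho\beta(|y|)+o(1)\le L+o(1).
\]

\smallskip
\emph{Lower estimates.} One vector serves for all four parameters. Put $c=1+\rho(\gamma-1+k+\mu)$ and
\[
g=e+u+u_Q+\frac\mu su_R+(k-\gamma)v_1+cv_2.
\]
For large $q$, its entries outside $T\cup V$ have modulus at most $m^{-1/2}$. So $w_A(|g|)\le\sum_{i=0}^{q+2}\theta(|A|,q^{2i})$ for $|A|\le m$. By \eqref{eq:theta} we get $\norm g_0\le1+o(1)$, and then $N_1(g)\le1+o(1)$. Furthermore,
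\[
\eta(g)=\gamma-1,\qquad\alpha(g)=\gamma,\qquad\beta(g)=\gamma-1+k+\mu,
\]
and $\gamma-k\le\alpha(g-S_Wg)\le\gamma$ for $W\subseteq V$. As $L\ge\max\{\gamma,k-\gamma\}$, we obtain $N_2(g)=N_3(g)=1$. Thus $\norm g\le1+o(1)$.

The set $T$ is greedy for $g$. We have $N_2(g-S_Tg)\ge\gamma$ and $N_2(S_Vg)\ge k$. Hence $\qg_{r,\tau}\ge\gamma-o(1)$ and $\unc_{m,r}\ge k-o(1)$.

Choose $Q'\subseteq Q$ with $|Q'|=m-|V|$, and put $F=T\cup V\cup Q'$. Then $|F|=m+r$ and $\min_F|g|=m^{-1/2}$. Since $N_1(u_P)\ge s$, we get $\sq_m\ge\sep_{m,r}\ge s-o(1)$.

Finally, $h=g-S_{R\cup F}g-u_R/\tau$ is a residual of $g$ with $E=R$. It satisfies $z_2(h)=c$ and $\beta(h)=\mu|V|/m-s/\tau$. By \eqref{eq:rho}, $N_3(h)=L+o(1)$. Taking $q$ large completes the proof.
\end{proof}

\begin{proposition}
For every $0<p\le1$, the constant $2^{1/p}$ in Theorem~\ref{thm:sharp}(i) is optimal.
\end{proposition}

\begin{proof}
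Take $r=0$ and $\tau=1$. For $\xi\in\FF^2$, let $\varrho(\xi)^p$ be the infimum of $\sum_i|c_i|^p$ over all finite representations $\xi=\sum_ic_i(t_i,1)$ with $t_i\in[0,1]$. Then $\varrho$ is a $p$-norm.

Suppose that $(1,0)=\sum_ic_i(t_i,1)$, and put $H=\frac12\sum_i|c_i|$. From $\sum_ic_i=0$ we get $|c_i|\le H$ for all $i$. From $\sum_ic_i(t_i-\frac12)=1$ we get $H\ge1$. So $\sum_i|c_i|^p\ge2H^p\ge2$, and $\varrho(1,0)\ge2^{1/p}$.

Equip $c_0$ with the $p$-norm
\[
\norm g=\max\Big\{\norm g_0,\ \max_{W\subseteq V}\varrho\big(w(g-S_Wg),z_1(g)\big)\Big\}.
\]
Let $\norm g\le1$ and let $h=g-S_Dg+y$ be a residual. By (P1)--(P4), $\norm h_0\le1$, $z_1(h)=z_1(g)+o(1)$ and
\[
w(h-S_Wh)=w(g-S_{W\cup(D\cap V)}g)+o(1).
\]
Hence $\leb_m\le1+o(1)$. On the other hand, $\norm{u+v_1}\le1+o(1)$ and $\norm u\ge\varrho(1,0)$. Thus $\unc_m\ge2^{1/p}-o(1)$.
\end{proof}

\begin{proposition}
For every $b>0$ there is a sequence of bases of real Banach spaces, each with an index $m$, along which
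\[
\unc_m\to\infty,\qquad\sq_m/\unc_m\to b,\qquad\leb_m/\unc_m\to\max\{1,b-1\}.
\]
\end{proposition}

\begin{proof}
Take $r=0$ and $\tau=1$. If $b\le1$, apply Theorem~\ref{thm:region} with $\gamma=1$, $s=bk$ and $L=k\to\infty$.

Let $b>1$, $c=\min\{1,b/2\}$ and $d=b-2c$. Take $q=K^2$ with $K\in\NN$ large, and assume that $1,2,3,4\notin V\cup Z_1$. Put
\[
x=(1+K^{-1/2})(\ee_1-\ee_2)+\ee_3,\qquad\xi(g)=K(cg_1+cg_2+dg_4),
\]
and equip $c_0$ with the norm
\[
\norm g=\max\Big\{\min_{t\in\RR}\max\{|t|/K,\norm{g-tx}_0\},\ |\xi(g)|,\ |K^2w(g)-z_1(g)|\Big\}.
\]
Projecting $u+K^2v_1$ onto $V$ gives $\unc_m\ge(1-o(1))K^2$. Since $\norm{Kx}\le1$, the choice $B=\{1,2,3\}$ and $A=\{1,2,4\}$ in \eqref{eq:lambda} gives $\sq_m\ge bK^2$.

Now let $\norm g\le1$, and choose $t$ with $|t|\le K$ and $\norm{g-tx}_0\le1$. Then $\norm g_0=O(K)$, $\norm g_\infty\le(1+o(1))K$, $w(|g|)\le1$, $|g_1+g_2|\le2$, and $|g_n|\le1$ for $n\ge4$.

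The first term of the norm is $O(K)$ on all vectors compared with $g$ in the definitions of $\unc_m$ and $\sq_m$ and in Lemma~\ref{lem:res}. The third term is $O(K)$ on $O(K)$-multiples of flat vectors. It is at most $K^2+O(K)$ on $S_Ag$ for $|A|\le m$, and on residuals of $g$. Finally, $|\xi(S_Ag)|\le(c+o(1))K^2$ for all $A$, and $|\xi(y)|\le bK\norm y_\infty$ for all $y$. We conclude that $\unc_m/K^2\to1$ and $\sq_m/K^2\to b$.

Since $\max\{1,c+d\}=\max\{1,b-1\}$, in view of \eqref{eq:sharp} it remains to prove
\[
|\xi(h)|\le(c+d+o(1))K^2
\]
for every residual $h=g-S_Dg+y$. This is clear if $\norm y_\infty\le5K^{1/2}$. It is also clear if $h_1h_2=0$, because $\norm h_\infty\le\norm g_\infty$.

Suppose that $\norm y_\infty>5K^{1/2}$. Then $\emptyset\ne F\subseteq\{1,2,3\}$ and $|t|>2K^{1/2}$, so $\min\{|g_1|,|g_2|\}>|t|+1\ge|g_3|$. If $F$ meets $\{1,2\}$, then $h_1h_2=0$. If $F=\{3\}$, then $|E|=1$, and $\norm h_\infty\le|g_3|$ forces $1,2\in D$. Again $h_1h_2=0$.
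\end{proof}

\section{Additional steps vs.\ unconditionality}\label{sect:steps}\noindent
We first show that doubling the number of steps replaces unconditionality by quasi-greediness in Theorem~\ref{thm:AAB}. This is a two-sided quantitative form of \cite[Theorem 3.3]{DKKT}. The dyadic splitting is a variant of the one behind the logarithmic bound for $\unc_m$ in \cite{DKK,GHO}.

\begin{corollary}\label{cor:steps}
For every basis of a $p$-Banach space, all $m,r\ge1$ and $0<\tau\le1$,
\begin{equation}\label{eq:log}
\leb_{m,r,\tau}^p\le\qg_{r,\tau}^p+(A_p\sq_m)^p\big(1+\tau^{-p}+\lceil\log_2(1+m/r)\rceil\big).
\end{equation}
Moreover, with constants depending only on $p$ and $\sq_2$,
\[
\max_{1\le j\le m}\leb_{j,j,\tau}\approx\max\{\bm g_m^c,\ \sq_m/\tau\}.
\]
\end{corollary}

\begin{proof}
Let $f$, $A$ and $B$ be as in Definition~\ref{def:par}(b). List $A$ in non-increasing order of $|f_n|$ and cut it into consecutive blocks of sizes $r,2r,4r,\dots$, the last one possibly shorter. There are at most $\lceil\log_2(1+m/r)\rceil$ blocks. The union of $B$ with the blocks that precede a given one is at least as large as that block. So each block contributes at most $\sep_{m,0}^p\norm f^p$ to $\norm{S_Af}^p$. Now \eqref{eq:upper} and \eqref{eq:slambda} give \eqref{eq:log}.

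Put $M=\max_{j\le m}\leb_{j,j,\tau}$. Let $G$ be $\tau$-greedy and $G'$ greedy for $f$, with $|G|=|G'|=j\le m$. Applying Definition~\ref{def:par}(c) to $G\setminus G'$ and $G'\setminus G$ in both orders gives
\[
\qg_{j,\tau}^p\le\qg_{j,1}^p+(1+\tau^{-p})\sep_{m,0}^p.
\]
With \eqref{eq:log}, this is the upper estimate for $M$.

By \eqref{eq:lower}, $\bm g_m^c\le M$ and $\sep_{j,j}\le2^{1/p}\tau M$ for $j\le m$. Let $3\le|A|=|B|\le\max\{m,3\}$ and $j=\lfloor|A|/3\rfloor$. Split $A$ into five sets $A'$ of size at most $j$. Each satisfies $|B\setminus A'|\ge|A'|+j$, so
\[
\min\nolimits_B|f|\,\norm{\Ind_{\varepsilon,A}}\le10^{1/p}\tau M\norm f.
\]
Taking $B=A$ and $f=\Ind_{\varepsilon,A}$ shows that $10^{1/p}\tau M\ge1$. Therefore $\sq_m\le10^{1/p}\sq_2\,\tau M$.
\end{proof}

For an almost greedy basis, $\leb_{m,r,1}$ is thus bounded in the range $r\ge m$. We now determine all that can happen for $r<m$. Call a non-negative function $\delta$, defined on pairs of integers $0\le i\le j$, a \emph{profile} if $\delta(i,i)=0$, $\delta(i,i+1)\le1$ and
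\[
\max\{\delta(i,l),\delta(l,j)\}\le\delta(i,j)\le\delta(i,l)+\delta(l,j),\qquad i\le l\le j.
\]

\begin{theorem}\label{thm:profile}
For every almost greedy basis of a Banach space there is a profile $\delta$ such that
\begin{equation}\label{eq:profile}
\leb_{m,r,1}\approx1+\delta\big(\lfloor\log_2(r+1)\rfloor,\lfloor\log_2m\rfloor\big),\qquad0\le r<m.
\end{equation}
Conversely, for every profile $\delta$ there is an almost greedy Schauder basis of a Banach space that satisfies \eqref{eq:profile}.
\end{theorem}

\begin{proof}
For an almost greedy basis, Theorem~\ref{thm:main} gives $\leb_{m,r,1}\approx1+\unc_{m,r}$. So we need only estimate $\unc_{m,r}$. Whenever $r<m$ are given, we put $i=\lfloor\log_2(r+1)\rfloor$ and $j=\lfloor\log_2m\rfloor$.

Let $\XB$ be almost greedy and $\lambda=\sup_m\sq_m$. A \emph{greedy ordering} of $g$ is an injective sequence $(n_l)_{l\ge1}$ whose initial segments are greedy for $g$. For $0\le a\le b$ put
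\[
\delta(a,b)=\lambda^{-1}\sup\norm{S_Ag}.
\]
The supremum is over $\norm g\le1$, all greedy orderings of $g$, and all sets $A\subseteq\{n_l\colon2^a\le l<2^b\}$. By \eqref{eq:lambda} and \eqref{eq:cube}, $\delta(a,a+1)\le1$. The other properties of a profile are clear.

If $i<j$, then $\unc_{m,r}\ge\lambda\delta(i+1,j)\ge\lambda(\delta(i,j)-1)$. In the other direction, a set $A$ as in Definition~\ref{def:par}(b) misses $n_1,\dots,n_r$ for a suitable greedy ordering. Its part in $\{n_l\colon l<2^j\}$ contributes at most $\lambda\delta(i,j)$. The rest consists of fewer than $2^{j+1}$ indices with $|g_n|\le|g_{n_{2^j}}|$, so it contributes at most $2\lambda$. This proves \eqref{eq:profile}.

Conversely, let $\delta$ be a profile. Partition $\NN$ into intervals $V_{a,l}$, $0\le a\le l$, such that $|V_{a,l}|=2^{l+1}$ and $V_{a,l}$ precedes $V_{a,l+1}$. Put
\[
c_{a,l}=\delta(a,l+1)-\delta(a,l)\in[0,1],\qquad\phi_{a,b}=\sum_{l=a}^bc_{a,l}\,w_{V_{a,l}}.
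\]
Let $\XX$ be the completion of the finitely supported sequences under
\[
\norm g=\max\Big\{\sup_{A\ne\emptyset}w_A(|g|),\ \sup_{a\le b}|\phi_{a,b}(g)|\Big\}.
\]
An initial segment of $\NN$ cuts at most one of the intervals. So the unit vectors form a normalized Schauder basis with basis constant at most $2$.

Suppose that $\sup_Aw_A(|h|)\le1$, that $\norm h_\infty\le\nu^{-1/2}$, and that $h$ has at most $n\le\infty$ nonzero entries. Then
\begin{equation}\label{eq:level}
w_{V_{a,l}}(|h|)\le\min\big\{(2^{l+1}/\nu)^{1/2},\ 1,\ (n/2^{l+1})^{1/2}\big\}.
\end{equation}
Taking $h=u_A$ and $\nu=n=|A|$, and summing over $l$, gives $\norm{\Ind_A}\approx|A|^{1/2}$.

Next let $\norm g\le1$, and let $G$ be greedy for $g$ with $|G|=n\ge1$. By \eqref{eq:level}, the terms of $\phi_{a,b}(S_Gg)$ with $2^{l+1}>n$ add up to $O(1)$. In the other terms write $S_Gg=g-(g-S_Gg)$. The contribution of $g$ has modulus at most $1$, by the definition of the norm. That of $g-S_Gg$ is $O(1)$, by \eqref{eq:level} with $\nu=n$. Hence the basis is quasi-greedy and democratic, so it is almost greedy.

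Let $\norm g\le1$ and let $A$ be as in Definition~\ref{def:par}(b). Then \eqref{eq:level} applies to $S_Ag$ with $\nu=r+1$ and $n=m$. The terms of $\phi_{a,b}(S_Ag)$ with $l<i$ or $l\ge j$ add up to $O(1)$. If there are other terms, then $i':=\max\{a,i\}<j$, and they contribute at most
\[
\sum_{l=i'}^{j-1}c_{a,l}=\delta(a,j)-\delta(a,i')\le\delta(i',j)\le\delta(i,j).
\]
Thus $\unc_{m,r}\le\delta(i,j)+O(1)$.

For the reverse estimate assume $i<j$. For $i\le l<j$, split $V_{i,l}$ into halves $V_l^+$ and $V_l^-$. Take a set $B$ of size $r$ outside these intervals, and put
\[
g=2^{-(i+1)/2}\Ind_B+\sum_{l=i}^{j-1}2^{-(l+1)/2}\big(\Ind_{V_l^+}-\Ind_{V_l^-}\big).
\]
The first term has norm $O(1)$. So does the sum, by \eqref{eq:theta} with $q=\sqrt2$ and because every $\phi_{a,b}$ vanishes on it. The sets $A=\bigcup_lV_l^+$ and $B$ are as in Definition~\ref{def:par}(b), and $\phi_{i,j-1}(S_Ag)=\delta(i,j)/2$. Hence $\delta(i,j)=O(\unc_{m,r})$.
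\end{proof}

\section{Examples}\label{sect:ex}

\subsection{The summing basis}
Consider the unit vectors under the norm $\norm g=\sup_N|\sum_{n\le N}g_n|$. We claim that
\[
\leb_{m,r,\tau}=1+2r+4m+2m/\tau,
\]
and that \eqref{eq:upper} is an equality for all $m$, $r$ and $\tau$. The case $\leb_m=1+6m$ is in \cite{BBG}.

Since $\norm{\ee_n}=1$ and $\norm{\ee_n^*}\le2$, we have $\qg_{r,\tau}\le1+2r$ and $\unc_{m,r},\sep_{m,r}\le2m$. So \eqref{eq:upper} gives the upper bound. Now let $g$ consist of $2m+r$ copies of $(1,-2,1)$ followed by a single $1$, so that $\norm g=1$. Put $D=\{n\colon g_n=-2\}$ and take $E\subseteq D$ with $|E|=m$. The residual $g-S_Dg+(2/\tau)\Ind_E$ has the claimed norm.

\subsection{The logarithm is needed}
The profile $\delta(i,j)=j-i$ gives an almost greedy basis with $\leb_{m,r,1}\approx\log(2+m/r)$ for $r\ge1$. Thus, for almost greedy bases of Banach spaces, stopping after $(1+\epsilon)m$ steps costs a factor $O(\log(1/\epsilon))$ as $\epsilon\to0$, and this order cannot be improved.

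\subsection{The classical parameters do not suffice}
The profiles $\sqrt{j-i}$ and $\sqrt j-\sqrt i$ give two bases with $\unc_m\approx(\log m)^{1/2}$ for $m\ge2$, and with $\sq_m$ and $\bm g_m^c$ bounded. For $r\approx m/\log m$ and large $m$, the first has $\leb_{m,r,1}\approx(\log\log m)^{1/2}$ and the second has $\leb_{m,r,1}\approx1$. So the growth of these three sequences does not determine that of $\leb_{m,r,1}$.

\subsection{Very few additional steps may be enough}
Let $r_m\to\infty$, however slowly. Choose positive integers $t_1<t_2<\cdots$ such that $r_m\ge2^{t_l}$ whenever $m\ge2^{t_{l+1}}$. Let $\delta(i,j)$ be the number of indices $l$ with $i<t_l\le j$. For $r=r_m<m$, the value of $\delta$ in \eqref{eq:profile} is at most $1$, whereas $\delta(0,j)\to\infty$. Theorem~\ref{thm:profile} and \eqref{eq:log} therefore give a conditional basis for which $m+r_m$ greedy steps always achieve the best $m$-term error up to a constant.

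\end{document}
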